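\documentclass[aps,twocolumn,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\BF}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Optimal Bayes factors and exclusion limits for dispersive black hole echo signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on black hole echoes are usually tied to one family of waveforms, and model-agnostic searches for long echo trains assume equally spaced resonances. We construct a closed-form Bayes factor for which the pulse shape, the loss per round trip and the round-trip phase are all unknown functions of frequency. In Gaussian noise it has guaranteed false-alarm probability and gives exclusion limits with guaranteed coverage. For trains lasting $N\gg1$ round trips we find the signal-to-noise ratio needed for detection or exclusion, with its exact leading constant, for every smooth pulse shape. Our Bayes factor attains this threshold and no method can do better. In the worst case the threshold is $\ln N/\sqrt{\ln K}$, where $K$ measures the domain of analyticity of the phase. When the number of resonances is comparable to $N$, equally spaced combs need at least order $N^{1/4}$, and every template bank of polynomial size needs a power of $N$. All results are analytic, and no detector data are used.
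\end{abstract}

\maketitle

\section{Introduction}

A classical horizon returns none of the radiation that reaches it. If a merger remnant has a reflecting surface instead, gravitational waves are trapped between that surface and the light-ring barrier, and leak out as a train of echoes \cite{Cardoso,Mark}. The absence of such a train constrains the near-horizon region.

Nielsen \emph{et al.}\ \cite{Nielsen} computed Bayes factors for the echo model of Abedi, Dykaar and Afshordi (ADA) \cite{ADA}. They excluded relative amplitudes above about $0.18$ for GW150914, and noted that the bound applies only to that waveform family. Other template searches \cite{Lo,Uchikata,LVK} and searches for generic bursts \cite{Tsang,Miani,LVK} have found no significant echoes. For a frequency-independent reflectivity, the first echo of GW250114 has recently been used to obtain $|\mathcal R_s|<0.059$ \cite{Prasad}.

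Long trains are harder to constrain without a model. Each pulse is weak, and the signal-to-noise ratio (SNR) is spread over many narrow resonances. The leading model-agnostic method matches these to a uniform comb and marginalizes over a phase for each tooth \cite{Conklin,RenWu,Wu23,Wu26}. The true resonances are not equally spaced, because the phase gained in a round trip is not linear in frequency \cite{Guigot}, and the resulting mismatch was pointed out in \cite{RenWu}. To our knowledge it has not been established how much sensitivity an unknown dispersion must cost. Here we determine this cost and give a Bayes factor that pays no more.

We rescale a frequency band of width $W$ to $x\in[-1,1]$ and write the whitened data as $d=s+n$. With $(u|v)=\mathrm{Re}\int u\bar v\,dx$, the noise projections $(n|u)$ are jointly Gaussian with mean zero and variance $\|u\|^2$. The observation is taken long enough to contain the train. The SNR is $\rho=\|s\|$ and the likelihood ratio is $\exp[(d|s)-\rho^2/2]$. Summing over round trips gives the standard cavity waveform \cite{Mark,Wu23},
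\begin{equation}
s(x)=a\sum_{k\ge1}\gamma^{k-1}e^{-ik\Theta}=\frac{a(x)}{e^{i\Theta(x)}-\gamma(x)} .
\label{eq:model}
\end{equation}
Here $a$ is the whitened pulse spectrum, $\gamma$ is the modulus of the round-trip factor, and
\begin{equation}
\Theta(x)=\tau x+\varphi(x),\qquad \tau=\pi W\Delta t_{\rm echo}.
\end{equation}
The band holds about $m=\tau/\pi$ resonances.

We expand $\varphi=\sum_j\varphi_je_j$ in Chebyshev polynomials, with $e_0=1$ and $e_j=\sqrt2\,T_j$. These are orthonormal for $d\nu=dx/(\pi\sqrt{1-x^2})$. Table~\ref{tab:class} defines the class of signals. Its condition on $\varphi_j$ holds, for some $C_0$, whenever $\varphi$ is analytic and bounded in the ellipse with foci $\pm1$ whose semi-axes sum to $K$ \cite{Trefethen}. The parameter $N$ is the largest lifetime allowed, counted in round trips.

\begin{table}
\begin{tabular}{c|c|c}
\textbf{Quantity}&\textbf{ADA search \cite{Nielsen}}&\textbf{This work}\\
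\hline
$a$&fixed shape&unknown function\\
$\varphi$&constant&$|\varphi_j|\le C_0K^{-j}$\\
$\gamma$&$0.1$ to $0.9$&$0\le\gamma\le1-1/N$\\
$d\gamma/dx$&$0$&$|\gamma'|\le\Lambda(1-\gamma)$\\
delay&narrow window&$m\le N^{p_0}$
\end{tabular}
\caption{The class of echo trains. The constants $K>1$, $C_0\ge\pi$, $\Lambda\ge0$ and $p_0>0$ are fixed.}
\label{tab:class}
\end{table}

We write
\begin{equation}
L=\ln N,\qquad \rho_*=\frac{L}{\sqrt{\ln K}} .
\end{equation}
Limits refer to $N\to\infty$. Constants in $O(\cdot)$ may depend on quantities declared fixed, but never on $N$, $\tau$ or $\varphi$.

Several of our tools are standard. The pulse prior is Zellner's $g$-prior \cite{Zellner}. The $L^2$ growth of the entropy of analytic functions is classical \cite{KT}. The converse uses the truncated second moment method \cite{IS,BI}, and detection along unknown smooth curves has been studied in other settings \cite{ADH}. What is new is the exact threshold for the waveforms (\ref{eq:model}), a single statistic attaining it for every pulse, and the separation from existing template methods.

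We first construct the Bayes factor. We then find its sensitivity and prove that it cannot be improved. Finally we compare it with existing searches.

\section{Methodology and analysis pipeline}

An element $b$ of our bank consists of a sub-band $U_b$, a trial phase $\Theta_b$ and a trial modulus $0\le\gamma_b<1$. It has prior weight $\pi_b$, with $\sum_b\pi_b=1$. Let $\Pi_b$ project onto the space of functions
\begin{equation}
\frac{Q(x)\,1_{U_b}(x)}{e^{i\Theta_b(x)}-\gamma_b(x)},\qquad \deg Q<q,
\end{equation}
where $Q$ is a complex polynomial and $1_U$ is the indicator of $U$. This space has $2q$ real dimensions. We give its orthonormal coordinates independent centered Gaussian priors of variance $g$. Integrating over them gives
\begin{equation}
\BF=\sum_b\frac{\pi_b}{(1+g)^{q}}\exp\left[\frac{g\,\|\Pi_bd\|^2}{2(1+g)}\right].
\label{eq:BF}
\end{equation}
No stochastic sampling is involved. Let $z_\beta$ be the upper $\beta$ quantile of the standard normal distribution, and put $\Omega_b=q\ln(1+g)-\ln\pi_b$.

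\begin{theorem}\label{th:finite}
The following hold for all $N$ and $m$.

(i) In noise alone, $\mathrm P(\BF\ge1/\alpha)\le\alpha$.

(ii) For any signal $s$ and any $b$ chosen independently of the noise, with probability at least $1-\beta$,
\begin{equation}
\|\Pi_bs\|\le z_\beta+\sqrt{2(1+1/g)(\ln\BF+\Omega_b)} .
\label{eq:master}
\end{equation}

(iii) Let $a$ be a polynomial of degree below $q$. Suppose that, with phases compared modulo $2\pi$,
\begin{equation}
|\Theta-\Theta_b|+|\gamma-\gamma_b|\le\epsilon\,(1-\gamma)\quad\text{on }U_b
\label{eq:match}
\end{equation}
for some $\epsilon<1$. Then $\|\Pi_bs\|\ge\sqrt{1-\epsilon^2}\,\|s1_{U_b}\|$.
\end{theorem}

\pf (i) $\BF$ is an average of likelihood ratios, so it has mean one in noise, and Markov's inequality applies.

(ii) Keeping one term of (\ref{eq:BF}) shows that the square root is at least $\|\Pi_bd\|$. This is at least the component of $d$ along $\Pi_bs$, which is $\|\Pi_bs\|$ plus a standard normal variable.

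(iii) Put $s_b=a1_{U_b}/(e^{i\Theta_b}-\gamma_b)$. Since $|e^{i\Theta}-\gamma|\ge1-\gamma$, Eq.~(\ref{eq:match}) gives $|s_b-s|\le\epsilon|s_b|$ on $U_b$. The angle between $s_b$ and $s1_{U_b}$ therefore has sine at most $\epsilon$, and $s_b$ lies in the range of $\Pi_b$. \eop

Equation~(\ref{eq:master}) guarantees that a loud signal gives a large $\BF$. It also gives exclusion limits. We assign an element $b$ to each hypothetical signal and exclude the signal if (\ref{eq:master}) fails. The true signal is then excluded with probability at most $\beta$.

To choose the bank, set $J=\lceil2L/\ln K\rceil$ and divide the band into $\lceil L^4\rceil$ equal cells. Let $\UU$ be the family of unions of at most $J$ runs of consecutive cells, so that $\ln|\UU|=O(L\ln L)$. For $U\in\UU$ define $J\times J$ matrices, with indices starting at zero,
\begin{equation}
(G_U)_{jk}=\int_Ue_je_k\,d\nu,\qquad D=\mathrm{diag}(NK^{-j}),
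\end{equation}
and put
\begin{equation}
H(U)=\tfrac12\ln\det(I+DG_UD).
\end{equation}
This measures the logarithm of the number of phase functions that can be told apart on $U$. All lemmas are proved in the appendix.

\begin{lemma}\label{le:H}
For the full band, $2H=\rho_*^2+O(L)$. For every $U\in\UU$, $2H(U)\ge\nu(U)\rho_*^2-O(L^{3/2})$.
\end{lemma}

\begin{lemma}\label{le:bank}
For each nonempty $U\in\UU$ there is a list of at most $\exp[H(U)+O(L\ln L)]$ pairs $(\Theta_b,\gamma_b)$ such that every train in the class satisfies (\ref{eq:match}) on $U$ for one of them, with $\epsilon=O(1/L)$.
\end{lemma}

Our bank is the union of these lists. We weight the sub-bands equally, weight the elements of each list equally, and take $q=\lceil L\rceil$ and $g=L$. Then
\begin{equation}
\Omega_b\le H(U_b)+O(L\ln L).
\label{eq:occam}
\end{equation}
Using the full band in Theorem~\ref{th:finite} gives, with confidence $1-\beta$,
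\begin{equation}
\rho\le[1+O(1/L)]\Big[z_\beta+\sqrt{\rho_*^2+2\ln\BF+O(L\ln L)}\,\Big].
\label{eq:limit}
\end{equation}
This one limit covers every train in the class whose pulse has degree below $q$. In noise it is at most $(1+o(1))\rho_*$ with probability tending to one.

Theorem~\ref{th:finite} can also be used directly at finite $N$. As an example, take $N=100$, $K=C_0=4$, $\Lambda=0$, $W=100\,$Hz, a delay window of $0.02\,$s, $q=4$, $g=25$ and the full band only. Round the coefficients of $T_0,\dots,T_6$ in $\Theta$ to grids of spacing $10^{-3}$. These need $6284$, $9112$, $708$, $177$, $45$, $12$ and $3$ points, and the phase error, including the neglected terms, is below $0.004$. Use $25$ evenly spaced values of $\ln(1-\gamma)$, so that $|\gamma-\gamma_b|\le0.1(1-\gamma)$. Then $\epsilon=1/2$ and, with equal weights, $\Omega_b<53.3$. Every such train with a cubic pulse and $\rho\ge14.5$ gives $\BF\ge10^3$ with probability at least $0.9$.

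\section{Recovery of signals in Gaussian noise}

We now find the sensitivity for each pulse shape separately. Fix continuously differentiable functions $a\not\equiv0$ and $\lambda\ge1$ with $|\lambda'|\le\Lambda\lambda$. In this section and the next we assume
\begin{equation}
1-\gamma(x)=\lambda(x)/N,\qquad L^4\le m\le N^{p_0}.
\label{eq:regime}
\end{equation}
Let $u=u_\varphi$ be the waveform (\ref{eq:model}) scaled to unit norm, so that the signal is $\rho u$. Let $w$ be the probability density proportional to $|a|^2/\lambda$, and write $w(U)=\int_Uw\,dx$. Define
\begin{equation}
\rho_w^2=\min_{U\in\UU,\ w(U)\ge L^{-1/4}}\frac{2H(U)}{w(U)} .
\label{eq:rhow}
\end{equation}
This balances the trials factor of a sub-band against the share of $\rho^2$ that it contains.

\begin{theorem}\label{th:sharp}
Fix $0<\eta<1$ and put $\omega=\sup_x\pi\sqrt{1-x^2}\,w(x)$.

(i) $(1-o(1))\,\rho_*/\sqrt\omega\le\rho_w\le(1+o(1))\,\rho_*$.

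(ii) If $\rho\ge(1+\eta)\rho_w$, then $\ln\BF\to\infty$ in probability, uniformly in $\varphi$ and $\tau$. In noise, Eq.~(\ref{eq:master}) at any fixed $\beta$ excludes all these trains with probability tending to one.

(iii) If $\rho\le(1-\eta)\rho_w$, there is a prior on $\varphi$ within the class for which the distribution of the data is at total variation distance $o(1)$ from that of noise. This holds even when $a$, $\gamma$, $\tau$ and $\rho$ are known.
\end{theorem}

By (iii), no test with false-alarm probability $\alpha$ has power above $\alpha+o(1)$ against all the quieter trains. Likewise, no confidence set with coverage $1-\beta$ excludes all of them in noise with probability above $\beta+o(1)$. The statistic $\BF$ uses no knowledge of $a$, $\gamma$ or $\tau$, so it adapts to them at no leading-order cost.

Smoothly truncating the density of $\nu$ gives pulses with $\omega$ arbitrarily close to one. Hence $\rho_*$ is the exact worst-case threshold. For a flat spectrum, $\omega=\pi/2$ and the threshold is asymptotically between $0.79\rho_*$ and $\rho_*$.

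The proof needs two more estimates. Write $\langle t\rangle$ for the distance from $t$ to $2\pi\mathbb Z$.

\begin{lemma}\label{le:energy}
Under (\ref{eq:regime}), $\Theta'=\tau+O(1)$ and
\begin{align}
|u(x)|&\le O(1)\,N^{1/2}/(1+N\langle\Theta(x)\rangle),\label{eq:point}\\
\int_I|u|^2dx&=w(I)+O(1/m+1/N)\label{eq:energy}
\end{align}
for every interval $I$. Also $\int|u|\,dx=O(LN^{-1/2})$, and the integral of $|u|^2$ over $\langle\Theta\rangle>\varepsilon$ is $O(1/N\varepsilon)$.
\end{lemma}

The prior in part (iii) is
\begin{equation}
\varphi=c\sum_{j<J}K^{-j}\xi_je_j,\qquad c=1-1/K,
\label{eq:prior}
\end{equation}
with $\xi_j$ independent and uniform on $[-1,1]$. It lies in the class and has $|\varphi|<\pi/2$.

\begin{lemma}\label{le:anti}
Let $1\le k\le J$, and let $\varpi$ be a probability measure on the band with $\varpi([x-\delta,x+\delta])\le y/(2k)$ for all $x$. Let $Y_x\subset\mathbb R$ be a measurable family of sets, each of length at most $2\varepsilon$. Under (\ref{eq:prior}),
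\begin{equation}
\mathrm P\big(\varpi\{x:\varphi(x)\in Y_x\}\ge y\big)\le\Big(\frac{2\varepsilon}{cy}\Big)^{k}\Big(\frac K\delta\Big)^{k(k-1)/2}.
\end{equation}
\end{lemma}

\noindent\emph{Proof of Theorem~\ref{th:sharp}.}
(i) The full band gives the upper bound. The lower bound follows from Lemma~\ref{le:H} and $w(U)\le\omega\nu(U)$. In particular, every $U$ allowed in (\ref{eq:rhow}) has
\begin{equation}
H(U)\ge\tfrac12\rho_w^2\,w(U)\ge c_1L^{7/4}
\label{eq:Hbig}
\end{equation}
for a constant $c_1>0$.

(ii) Let $U$ attain the minimum and take $b$ from Lemma~\ref{le:bank}. By Jackson's theorem \cite{Trefethen}, $a$ is uniformly within $O(1/L)$ of a polynomial of degree below $q$. By (\ref{eq:point}), this replacement changes the signal by $O(\rho/L)$ in norm. Theorem~\ref{th:finite}(iii) and (\ref{eq:energy}) then give
\[
\|\Pi_bs\|^2\ge(1-o(1))\rho^2w(U)\ge2(1+2\eta)H(U)
\]
for large $N$. Use (\ref{eq:master}) with $z_\beta=L^{1/2}$, together with (\ref{eq:occam}) and (\ref{eq:Hbig}). We obtain $\ln\BF\ge\eta H(U)$ with probability tending to one. In noise, $\ln\BF\le L$ with probability at least $1-1/N$, and then (\ref{eq:master}) fails for all these trains.

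(iii) Let $\LL_\varphi=\exp[\rho(d|u)-\rho^2/2]$. Put $t=L^{2/3}$, and let $\Gamma_\varphi$ be the event that
\[
(d-\rho u\,|\,u1_U)\le t\quad\text{for all }U\in\UU .
\]
When $\rho u$ is present, $\Gamma_\varphi$ fails with probability at most $|\UU|e^{-t^2/2}\to0$. Let $X$ be the prior average of $\LL_\varphi1_{\Gamma_\varphi}$, and let $\EE_0$ denote the average over noise. Then $\EE_0X\to1$, and $X$ differs from the prior average of $\LL_\varphi$ by $o(1)$ in mean. It is therefore enough to show that $\EE_0X^2\le1+o(1)$, since this gives $\EE_0|X-1|\to0$.

Take independent draws $\varphi,\tilde\varphi$, with waveforms $u,\tilde u$. Then $\EE_0X^2$ is the prior average of
\[
M=\EE_0\big[\LL_\varphi\LL_{\tilde\varphi}1_{\Gamma_\varphi}1_{\Gamma_{\tilde\varphi}}\big].
\]
Put $\varepsilon=L^5/N$ and $Z=\{x:|\varphi-\tilde\varphi|\le\varepsilon\}$. Since $\varphi-\tilde\varphi$ has degree below $J$, the set $Z$ has at most $J$ components. The union $U$ of the cells contained in $Z$ thus belongs to $\UU$, and $Z\setminus U$ lies in at most $2J$ cells.

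Outside $Z$ we have $\varepsilon<|\Theta-\tilde\Theta|<\pi$, so one of $\langle\Theta\rangle$, $\langle\tilde\Theta\rangle$ exceeds $\varepsilon/2$. By Lemma~\ref{le:energy}, this region contributes $O(L/N\varepsilon)=O(L^{-4})$ to $\int|u\tilde u|\,dx$. On $Z\setminus U$ we use (\ref{eq:energy}) and the Cauchy--Schwarz inequality. Altogether,
\begin{equation}
r\equiv\int_{U^c}|u\tilde u|\,dx=O(L^{-3}).
\end{equation}
By (\ref{eq:energy}), both $E=\|u1_U\|^2$ and $\tilde E=\|\tilde u1_U\|^2$ equal $w(U)+O(L^{-3})$. Dropping the indicators in $M$, and using $\rho=O(L)$, gives
\begin{equation}
M\le e^{\rho^2(u|\tilde u)}\le\exp[\rho^2w(U)+O(1/L)].
\label{eq:crude}
\end{equation}
We distinguish three ranges of $w(U)$.

If $w(U)<L^{-3}$, then $M\le1+o(1)$ by (\ref{eq:crude}).

If $L^{-3}\le w(U)<L^{-1/4}$, then $M\le\exp O(L^{7/4})$. Apply Lemma~\ref{le:anti} at fixed $\tilde\varphi$, with $d\varpi=w\,dx$, $y=L^{-3}$, $k=\lfloor L^{7/8}\rfloor$ and $\delta=y/(4k\sup w)$. This range has probability at most
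\[
\exp[-kL+O(k^2\ln L)]=\exp[-(1-o(1))L^{15/8}],
\]
so it contributes $o(1)$.

If $w(U)\ge L^{-1/4}$, we keep the indicators and use
\[
1_{\Gamma_\varphi}\le\exp\{\tfrac\rho2[t+\rho E-(d|u1_U)]\},
\]
with the same bound for $\tilde\varphi$. The Gaussian average gives
\begin{align}
\ln M&\le\tfrac{\rho^2}2\big\|(u+\tilde u)(1-\tfrac121_U)\big\|^2-\rho^2\nonumber\\
&\qquad+\tfrac{\rho^2}2(E+\tilde E)+\rho t\nonumber\\
&\le\tfrac{\rho^2}4(E+\tilde E)+\rho^2r+\rho t\nonumber\\
&=\tfrac12\rho^2w(U)+O(L^{5/3}).
\end{align}
Here we used $\|(u+\tilde u)1_U\|^2\le2(E+\tilde E)$. By (\ref{eq:rhow}), $\ln M\le(1-\eta)H(U)+O(L^{5/3})$.

It remains to bound the probability of a given $U$. Put $\zeta=\xi-\tilde\xi$, whose density is at most one. The condition $|\varphi-\tilde\varphi|\le\varepsilon$ on $U$ implies
\[
\zeta^T(I+DG_UD)\zeta\le4J+L^{10}/c^2 .
\]
This ellipsoid has volume at most $\exp[-H(U)+O(L\ln L)]$. By (\ref{eq:Hbig}), the third range therefore contributes at most
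\[
|\UU|\exp[-\eta c_1L^{7/4}+O(L^{5/3})]\to0 .
\]
Adding the three ranges gives $\EE_0X^2\le1+o(1)$. \eop

\section{Comparison with existing searches}

For a unit-norm template $h$, put $\mu(h)=\int|u||h|\,dx$. This bounds the overlap with the signal for every choice of the phase of $h$, so it also covers phase-marginalized searches. Suppose $\mu(h)\le\mu$ throughout a template family. Adding the signal to any noise realization then changes the maximum matched-filter SNR by at most $\mu\rho$. It changes the log Bayes factor by at most $\mu\rho\rho_{\max}$, if the prior is supported on SNRs below $\rho_{\max}$.

We call $h$ a \emph{comb} if there are $\tilde\tau\in[\tau/4,4\tau]$, an offset $\tilde\theta$, widths $\sigma_l>0$ and heights $b_l\ge0$ with $\sum b_l^2\le1$, such that for every integer $l$
\begin{equation}
|h(x)|\le\frac{C_1b_l\sqrt{\tilde\tau\sigma_l}}{\sigma_l+|\tilde\tau x+\tilde\theta-2\pi l|}
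\label{eq:comb}
\end{equation}
on the period $|\tilde\tau x+\tilde\theta-2\pi l|\le\pi$. The constant $C_1$ is fixed. Each tooth has its own height, width and phase. Templates of ADA type and the Lorentzian combs of \cite{Wu23,Wu26} have this form when their whitened envelopes vary little over a period.

\begin{theorem}\label{th:banks}
(i) If $|\varphi''|\ge\kappa$ on the band, for a fixed $\kappa>0$, then every comb has
\begin{equation}
\mu(h)=O(N^{-1/4}+m^{-1/3}).
\end{equation}

(ii) Fix an integer $p\ge1$ and let $m\ge N^{1/(2p+4)}$. For any $N^p$ unit-norm templates, there is a $\varphi$ in the class for which all of them have $\mu(h)=O(N^{-1/(4p+8)})$.
\end{theorem}

\pf (i) Let $\Theta(x_j)=2\pi j$ and $\Delta_j=\langle\tilde\tau x_j+\tilde\theta\rangle$. Divide the band into signal periods $|\Theta-2\pi j|\le\pi$. By (\ref{eq:energy}), the incomplete periods at the two ends contribute $O(m^{-1/2}+N^{-1/2})$. Each signal period meets $O(1)$ template periods, and conversely.

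For an intersecting pair $(j,l)$, put $v=\tilde\tau(x-x_j)$ and $\Delta=\tilde\tau x_j+\tilde\theta-2\pi l$, so that $|\Delta|\ge\Delta_j$. By (\ref{eq:point}) and (\ref{eq:comb}), the pair contributes $O(m^{-1/2})\,b_lI_{jl}$, where
\[
I_{jl}=\int_{\mathbb R}\frac{N^{1/2}}{1+N|v|}\,\frac{\sigma_l^{1/2}}{\sigma_l+|v+\Delta|}\,dv .
\]
The region $|v|\ge|\Delta|/2$ gives at most $2(1+N|\Delta|/2)^{-1/2}$, by the Cauchy--Schwarz inequality. Elsewhere the second factor is at most $(2|\Delta|)^{-1/2}$, which gives at most $2(2N|\Delta|)^{-1/2}\ln(1+N|\Delta|/2)$. Hence $I_{jl}=O((1+N\Delta_j)^{-3/8})$. Summing over pairs,
\begin{equation}
\mu^2\le O(1/m)\sum_j(1+N\Delta_j)^{-3/4}+O(1/m+1/N).
\label{eq:musum}
\end{equation}

We now use a theorem of Branton and Sargos \cite{BS}. Let $F$ be twice continuously differentiable on an interval of length $\ell$, with $|F''|$ between two fixed positive multiples of $\lambda_2$. For $\delta\le1/4$, the number of integers $j$ at which $F(j)$ is within $\delta$ of an integer is
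\[
O\big(\ell\lambda_2^{1/3}+\ell\delta+(\delta/\lambda_2)^{1/2}+1\big).
\]
Take $F(j)=[\tilde\tau\,\Theta^{-1}(2\pi j)+\tilde\theta]/2\pi$. Then $F''=-2\pi\tilde\tau\varphi''/\Theta'^3$, so $\lambda_2=m^{-2}$ and $\ell=O(m)$. The fraction of indices with $\Delta_j\le\delta$ is thus $O(m^{-2/3}+\delta^{1/2})$, a bound that is trivial for larger $\delta$. Summing (\ref{eq:musum}) over the dyadic scales $\delta=2^i/N$ gives $\mu^2=O(m^{-2/3}+N^{-1/2})$.

(ii) Put $\ell=\lfloor N^{1/(2p+4)}\rfloor$, $k=2p+1$ and $\varepsilon=\ell/N$. Draw $\varphi$ from (\ref{eq:prior}) and let $A=\{x:\langle\Theta\rangle\le\varepsilon\}$. By Lemma~\ref{le:energy}, the complement of $A$ contributes $O(\ell^{-1/2})$ to $\mu(h)$.

Divide the band into $\ell$ equal intervals $I_i$. Let $\varpi$ give mass $1/\ell$ to each, distributed in proportion to $|h|^2$, or uniformly if $h$ vanishes there. Since $\|u1_{I_i}\|=O(\ell^{-1/2})$,
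\[
\int_A|u||h|\,dx\le O(1)\sum_i\|h1_{I_i}\|\sqrt{\varpi(A\cap I_i)},
\]
which is $O(\varpi(A)^{1/2})$. Apply Lemma~\ref{le:anti} with $\delta=1/\ell$, $y=4k/\ell$ and $Y_x=\{v:|v|\le\pi/2,\ \langle\tau x+v\rangle\le\varepsilon\}$. It gives
\[
\mathrm P(\varpi(A)\ge y)=O(N^{-k}\ell^{k(k+3)/2})=O(N^{-p-1/2}).
\]
With probability tending to one, all $N^p$ templates therefore have $\mu(h)=O(\ell^{-1/2})$. \eop

Part (ii) extends to continuous families with a fixed number of bounded parameters, provided their normalized moduli have Lipschitz constants polynomial in $N$. Such a family is approximated to accuracy $1/N$ by polynomially many members. Building the known barrier dispersion into the templates therefore does not remove the power law while the phase of the surface is unknown.

In \cite{Wu23} both the number of resonances and their lifetime range from tens to hundreds, so Table~\ref{tab:compare} compares the methods for $m$ of order $N$. At $\rho=2\rho_*$ our Bayes factor detects the train with probability tending to one. For a train with curved phase, the same signal changes the maximum SNR of a comb search by only $O(N^{-1/4}\ln N)$.

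The table also lists an excess-power statistic \cite{Anderson}. With optimal time weighting and constant $\gamma=1-1/N$, the usual normal approximation gives $\rho^2\approx(z_\alpha+z_\beta)\sqrt{4mN}$. For the example of Sec.~II with $m=30$ this estimate is $\rho\approx22$, against our guaranteed $14.5$.

\begin{table}
\begin{tabular}{c|c}
\textbf{Method}&\textbf{SNR required}\\
\hline
Excess power&$\sim N^{1/2}$\\
Equally spaced combs&$\gtrsim N^{1/4}$\\
Any $N^p$ templates&$\gtrsim N^{1/(4p+8)}$\\
Bayes factor (\ref{eq:BF})&$(1+o(1))\ln N/\sqrt{\ln K}$\\
Any method&$\ge(1-o(1))\ln N/\sqrt{\ln K}$
\end{tabular}
\caption{Worst-case SNR for $m$ of order $N$. The second and third rows give the SNR needed to raise the maximum matched-filter output by one unit. The first row is the standard estimate, and the others are proved above.}
\label{tab:compare}
\end{table}

\section{Discussion and conclusions}

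We have extended the Bayes factor and exclusion limit of \cite{Nielsen} from one waveform family to cavities with unknown pulse, loss and dispersion. For long trains the SNR that can be detected or excluded is asymptotically $\rho_w$, and at worst $\ln N/\sqrt{\ln K}$. The power-law loss of comb searches is thus avoidable, while the logarithmic loss is not.

For constant $\gamma=1-1/N$, the first echo has SNR $\|a\|\simeq\rho\sqrt{2/N}$. The echo amplitude that our method excludes therefore falls as $N^{-1/2}\ln N$. The amplitude to which a comb responds falls no faster than $N^{-1/4}$ when the phase is curved.

We have analyzed no data and give no new numerical limit for any event. In particular we claim no gain for weak reflectors, where the first echo dominates and the bound of \cite{Prasad} applies. Theorems~\ref{th:sharp} and \ref{th:banks} are asymptotic and assume (\ref{eq:regime}), and we have not determined the lifetime at which our method overtakes a comb. Theorem~\ref{th:banks} does not cover searches with an unbounded number of wavelets. The noise is assumed Gaussian with known spectrum, so off-source tests would still be needed on real data. The converse refers to the class in Table~\ref{tab:class}, and a narrower physical model can have a lower threshold.

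The main practical obstacle is the size of the bank, which is $\exp[(1+o(1))\rho_*^2/2]$, and about $3\times10^{17}$ in our example. Theorem~\ref{th:banks}(ii) shows that no fixed bank of polynomial size can retain a logarithmic threshold for its maximum SNR. Whether an adaptive algorithm can do so at polynomial cost remains open.

\appendix*
\section{Supporting estimates}

\noindent\emph{Proof of Lemma~\ref{le:H}.}
For the full band $G_U=I$, so
\begin{align*}
2H&=\sum_{j<J}\ln(1+N^2K^{-2j})\\
&=2\sum_{j\ge0}\max(L-j\ln K,0)+O(L)=\rho_*^2+O(L).
\end{align*}
In general $0\le G\le I$, where $G=G_U$, and $2H(U)=\ln\det(I+G^{1/2}D^2G^{1/2})$. We use a form of Jensen's trace inequality \cite{BK}. Let $v_i$ be orthonormal eigenvectors of $G^{1/2}D^2G^{1/2}$ and put $p_{ij}=(G^{1/2}v_i)_j^2$. The eigenvalues are $\sum_jp_{ij}D_{jj}^2$, with $\sum_jp_{ij}\le1$ and $\sum_ip_{ij}=G_{jj}$. The function $\ln(1+y)$ is concave and vanishes at zero, so
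\[
2H(U)\ge\sum_{j<J}G_{jj}\ln(1+D_{jj}^2).
\]
Now $G_{00}=\nu(U)$, and $G_{jj}=\nu(U)+\int_UT_{2j}\,d\nu$ for $j\ge1$. By Bessel's inequality the squares of these integrals sum to at most one. Each logarithm is $O(L)$, so the integrals contribute $O(L\sqrt J)=O(L^{3/2})$. \eop

\noindent\emph{Proof of Lemma~\ref{le:bank}.}
The terms of $\varphi$ with $j\ge J$ sum to $O(N^{-2})$. Write the others as $\varphi_j=C_0K^{-j}\xi_j$ with $\xi\in[-1,1]^J$. Choose a maximal $L^{-4}$-separated subset of this cube in the norm $[\xi^T(I+DG_UD)\xi]^{1/2}$. The balls of half this radius about its points are disjoint, and lie in a Euclidean ball of radius $\sqrt J+L^{-4}/2$. Comparing volumes bounds the number of points by
\[
(1+2\sqrt J\,L^4)^Je^{H(U)}=e^{H(U)+O(L\ln L)}.
\]
Every truncated phase differs from a chosen one by a polynomial $\psi$ of degree below $J$ with $\int_U\psi^2d\nu\le C_0^2L^{-8}N^{-2}$. On a cell $I$, expansion in Legendre polynomials gives $\sup_I\psi^2\le J^2|I|^{-1}\int_I\psi^2dx$. Since $dx\le\pi\,d\nu$, we have $|\psi|=O(1/NL)$ on $U$. A grid in $\tau$ of spacing $1/NL$ has $e^{O(L)}$ points and gives a phase error of the same order.

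The function $\ln(1-\gamma)$ takes values in $[-L,0]$ and has Lipschitz constant $\Lambda$. Divide the band into $O(L)$ intervals on each of which it changes by at most $1/L$. On each, replace it by its value at the left end, rounded down to a multiple of $1/L$. Successive values differ by at most one step, so there are $O(L^2)\,3^{O(L)}$ possible profiles. The resulting $\gamma_b$ obeys $|\gamma-\gamma_b|=O(1/L)(1-\gamma)$. Since $1-\gamma\ge1/N$, Eq.~(\ref{eq:match}) follows. \eop

\noindent\emph{Proof of Lemma~\ref{le:energy}.}
The bounds $|T_j'|\le j^2$ and $|T_j''|\le j^4$ give $\Theta'=\tau+O(1)$ and $\Theta''=O(1)$. For the waveform (\ref{eq:model}),
\[
|s|^2=Nf\,(1+\partial_\Theta F),\qquad f=\frac{|a|^2}{\lambda(1+\gamma)},
\]
where $F=-2\,\mathrm{Im}\ln(1-\gamma e^{i\Theta})$. We have $|F|\le\pi$ and $|\gamma'\partial_\gamma F|\le2|\gamma'|/(1-\gamma)\le2\Lambda$. Hence $\partial_\Theta F=[dF/dx+O(1)]/\Theta'$. Both $f$ and $f'$ are bounded, so integration by parts gives
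\[
\int_I|s|^2dx=N\Big[\int_If\,dx+O(1/m)\Big].
\]
Since $f=|a|^2/(2\lambda)+O(1/N)$, this proves (\ref{eq:energy}) and shows that $\|s\|^2$ is of order $N$. Equation~(\ref{eq:point}) follows from $|e^{i\Theta}-\gamma|^2=(1-\gamma)^2+4\gamma\sin^2(\Theta/2)$. The last two claims follow by integrating (\ref{eq:point}) over $O(m)$ periods of $\Theta$, with $dx=O(1/m)\,d\Theta$. \eop

\noindent\emph{Proof of Lemma~\ref{le:anti}.}
Draw $x_1,\dots,x_k$ independently from $\varpi$. Suppose that $\{x:\varphi(x)\in Y_x\}$ has measure at least $y$. Then, with probability at least $(y/2)^k$, all the points lie in this set and are pairwise more than $\delta$ apart.

Conversely, fix separated points and fix $\xi_j$ for $j\ge k$. The vector $(\varphi(x_i))_i$ is an affine function of $(\xi_0,\dots,\xi_{k-1})$. Each $e_j$ has leading coefficient at least one, so by the Vandermonde formula the determinant has modulus at least $c^k(\delta/K)^{k(k-1)/2}$. The probability that $\varphi(x_i)\in Y_{x_i}$ for all $i$ is therefore at most $(\varepsilon/c)^k(K/\delta)^{k(k-1)/2}$. Averaging in both orders and dividing by $(y/2)^k$ proves the claim. \eop

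\end{document}
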